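\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Sineb}{\textup{Sine}_\beta}
\newcommand{\Bess}{\textup{Bess}_{a,\beta}}
\newcommand{\GG}{\mathfrak{G}_{\beta,a}}
\newcommand{\Isine}{I_{\textup{Sine}}}

\begin{document}

\title{The hard edge to bulk transition: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Holcomb's theorem that the square root of the hard edge process, seen far from the origin, converges to $\Sineb$. The proof covers every $\beta>0$ and $a>-1$. It estimates the phase diffusion only on bounded time intervals, and controls all later times by monotonicity, periodicity and one Gaussian integration by parts. We also give short derivations of the central limit theorem and the large deviation principle for the counting function.
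\end{abstract}

\section{Introduction}

The eigenvalues of a nearly square Wishart matrix accumulate against the origin, which they cannot cross. The local statistics at this hard edge differ from those in the bulk of the spectrum. For general $\beta>0$ and $a>-1$ the basic model is the $\beta$-Laguerre ensemble, with density on $\rr_+^n$ proportional to
\[
\prod_{j<k}|\lambda_j-\lambda_k|^\beta\prod_{k}\lambda_k^{\frac\beta2(a+1)-1}e^{-\frac\beta2\lambda_k}.
\]
Ram\'irez and Rider \cite{RR} proved that its smallest points, multiplied by $n$, converge to the eigenvalues of the stochastic Bessel operator
\[
\GG=-\frac1{m}\frac{d}{dx}\Big(\frac1{s}\frac{d}{dx}\Big),\qquad
m(x)=e^{-(a+1)x-\frac{2}{\sqrt\beta}b(x)},\quad s(x)=e^{ax+\frac2{\sqrt\beta}b(x)},
\]
where $b$ is a standard Brownian motion. The boundary conditions, Dirichlet at $0$ and Neumann at $\infty$, are encoded by the inverse
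\begin{equation}\label{eq:green}
\GG^{-1}f(x)=\int_0^\infty\Big(\int_0^{x\wedge y}s(z)\,dz\Big)f(y)\,m(y)\,dy .
\end{equation}
Almost surely this is a positive trace class operator on $L^2(m\,dx)$, and $\GG$ has simple eigenvalues $0<\Lambda_0<\Lambda_1<\cdots$ tending to infinity \cite{RR}. We write $\Bess=\{\sqrt{\Lambda_k}:k\ge0\}$, and $M_{a,\beta}(\lambda)$ for the number of its points in $[0,\lambda]$.

The bulk limit is the $\Sineb$ process of Valk\'o and Vir\'ag \cite{VV}. Put
\[
h(t)=\tfrac\beta4e^{-\beta t/4},\qquad H(t)=1-e^{-\beta t/4},
\]
let $Z$ be a complex Brownian motion with independent standard real and imaginary parts, and consider the coupled equations
\begin{equation}\label{eq:alpha}
d\alpha_x=xh\,dt+\re\big[(e^{-i\alpha_x}-1)\,dZ\big],\qquad \alpha_x(0)=0,\quad x\in\rr.
\end{equation}
For each $x$ the limit $N_\beta(x)=\lim_{t\to\infty}\alpha_x(t)/2\pi$ almost surely exists and is an integer \cite[Proposition 9]{VV}. The right-continuous version of $N_\beta$ is the counting function of $\Sineb$.

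Holcomb \cite{Hol} showed that for $a>0$ the process $\Bess$ looks like $\Sineb$ far from the origin. She also proved a central limit theorem and a large deviation principle for $M_{a,\beta}$. More recently Painchaud \cite{Pai} used canonical systems to obtain an operator level transition for all $a>-1$. His theorem gives convergence of spectral measures which, as he explains, does not by itself imply convergence of the point processes. Our purpose is to prove the point process transition by a short direct argument. The argument also removes the condition $a>0$.

\subsection{Results}

The main result is the transition.

\begin{theorem}\label{thm:main}
Fix $\beta>0$ and $a>-1$. As $\lambda\to\infty$, the finite dimensional distributions of $x\mapsto M_{a,\beta}(\lambda+x/4)-M_{a,\beta}(\lambda)$ converge to those of $N_\beta$. Consequently
\[
4(\Bess-\lambda)\Rightarrow\Sineb
\]
in law for the vague topology.
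\end{theorem}

The arXiv version of \cite{Hol} prints the scale factor as $1/4$. The two processes have asymptotic densities $2/\pi$ and $1/(2\pi)$, so the factor must be $4$, and this agrees with the diffusion limit computed there.

The same setup quickly yields the other two theorems of \cite{Hol}. Neither is used in the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:clt}
For $\beta>0$ and $a>-1$, the variable $(M_{a,\beta}(\lambda)-2\lambda/\pi)/\sqrt{\log\lambda}$ converges in law to $\mathcal N(0,1/(\beta\pi^2))$ as $\lambda\to\infty$.
\end{theorem}

For large deviations we take the bulk result of Holcomb and Valk\'o \cite[Theorem 1]{HV} as input. It states that, for every $\beta>0$, the variables $N_\beta(\lambda)/\lambda$ obey a large deviation principle at scale $\lambda^2$ with good rate function $\beta\Isine$. The function $\Isine$ does not depend on $\beta$. It is given in \cite{HV} in terms of elliptic integrals, but its form will play no role here.

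\begin{theorem}\label{thm:ldp}
For $\beta>0$ and $a>-1$, the variables $M_{a,\beta}(\lambda)/\lambda$ obey a large deviation principle at scale $\lambda^2$ with good rate function $\rho\mapsto32\beta\Isine(\rho/4)$.
\end{theorem}

All three proofs use a Pr\"ufer phase. Let $B(t)=\sqrt{2/\beta}\,b(\beta t/2)$, which is a standard Brownian motion, and set
\[
c=\tfrac\beta2\big(a+\tfrac12\big),\qquad q(\theta)=(c+\cos\theta)\sin\theta .
\]
For $\mu\ge0$ and $y\in\rr$ let $\theta_{\mu,y}$ be the strong solution of
\begin{equation}\label{eq:theta}
d\theta=\mu h\,dt+q(\theta)\,dt+\sqrt2\sin\theta\,dB,\qquad\theta(0)=y,
\end{equation}
and define its winding number by
\[
W(\mu,y)=\lim_{t\to\infty}\big\lfloor\theta_{\mu,y}(t)/2\pi\big\rfloor .
\]

\begin{proposition}\label{prop:count}
For each $\lambda>0$, almost surely $M_{a,\beta}(\lambda-)\le W(4\lambda,\pi)\le M_{a,\beta}(\lambda)$.
\end{proposition}

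When $\mu$ is large the phase rotates quickly, and on bounded time intervals the differences $\theta_{\mu+x,\pi}-\theta_{\mu,\pi}$ average out to the $\alpha_x$. This observation is Holcomb's, as is the description by a phase: her diffusion is $2\theta_{4\lambda,\pi}(t/2)$. We prove both from scratch.

The difficulty is to exchange the limits $\mu\to\infty$ and $t\to\infty$, because the rotation dies out at times of order $\log\mu$. In \cite{Hol} the difference of two phases is followed up to such a time by means of a further oscillatory estimate. The remaining half-line is then treated separately, using information on where the phase settles as $t\to\infty$. That last step is the source of the condition $a>0$.

We study neither of these time ranges. The mean winding number is a monotone function of the starting phase and gains one unit per period. One unit of time adds an almost Gaussian variable to the phase, and the Gaussian average of \emph{any} such function is Lipschitz. Moreover, a small change of $\mu$ is just a small shift of time. So a small change of $(\mu,y)$ rarely changes $W(\mu,y)$. This is Lemma \ref{lem:stable}, the new step of the proof. Its closest relatives are Wegner's averaging argument \cite{Weg} and the use of an equidistributed phase in \cite{KS,VV}. Comparison of phases through monotonicity and periodicity is familiar from \cite{VV,HV}.

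Section 2 proves Proposition \ref{prop:count} and an elementary bound on oscillatory integrals. Section 3 proves the transition. Sections 4 and 5 treat the central limit theorem and the large deviations.

\section{The counting function and its phase}

Equation \eqref{eq:theta} has bounded Lipschitz coefficients. The one-dimensional comparison theorem \cite[Proposition 5.2.18]{KaS}, pathwise uniqueness and the identity $h(T+t)=e^{-\beta T/4}h(t)$ give three almost sure properties.
\begin{itemize}
\item \emph{Monotonicity.} If $\mu\le\tilde\mu$ and $y\le\tilde y$, then $\theta_{\mu,y}\le\theta_{\tilde\mu,\tilde y}$.
\item \emph{Periodicity.} $\theta_{\mu,y+2\pi}=\theta_{\mu,y}+2\pi$.
\item \emph{Restarting.} If $T$ is a stopping time, then on $\{T<\infty\}$ the process $\theta_{\mu,y}(T+\cdot)$ solves \eqref{eq:theta} with parameter $\mu e^{-\beta T/4}$, driven by $B(T+\cdot)-B(T)$.
\end{itemize}
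Each constant in $2\pi\zz$ solves the equation with $\mu=0$. Restarting and monotonicity therefore show that a phase never falls below a multiple of $2\pi$ which it has reached. Hence $W(\mu,y)$ exists and is at least $\lfloor y/2\pi\rfloor$. It is nondecreasing in both arguments, and $W(\mu,y+2\pi)=W(\mu,y)+1$. In particular, Proposition \ref{prop:count} implies that it is almost surely finite. For deterministic $T$ we have
\begin{equation}\label{eq:restart}
W(\mu,y)=W'\big(\mu e^{-\beta T/4},\,\theta_{\mu,y}(T)\big),
\end{equation}
where $W'$ is the copy of $W$ built from $B(T+\cdot)-B(T)$. This copy is independent of $\mathcal F_T=\sigma(B(t):t\le T)$.

\begin{proof}[Proof of Proposition \ref{prop:count}]
The compression of \eqref{eq:green} to $L^2([0,L],m\,dx)$ is the inverse of the regular Sturm--Liouville operator $-m^{-1}(f'/s)'$ with $f(0)=f'(L)=0$. Since \eqref{eq:green} is positive and compact, the min-max principle shows that the $k$th eigenvalue of this regular problem decreases to $\Lambda_k$ as $L\to\infty$. If $M^L(\lambda)$ denotes the number of its eigenvalues in $[0,\lambda^2]$, it follows that
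\[
M_{a,\beta}(\lambda-)\le\lim_{L\to\infty}M^L(\lambda)\le M_{a,\beta}(\lambda).
\]
Solve $f'=sg$, $g'=-\lambda^2mf$ with $f(0)=0$, $g(0)=1$. Sturm's oscillation theorem \cite[Chapter 8]{CL} says that
\begin{equation}\label{eq:sturm}
M^L(\lambda)=\big\lfloor\tfrac12+\omega(L)/\pi\big\rfloor,
\end{equation}
where $\omega$ is the continuous argument of $g+if$ with $\omega(0)=0$. Multiplying $f$ by a positive continuous function keeps this point in the same quadrant. So \eqref{eq:sturm} remains true if we let $\omega$ be the argument of
\[
z=g+i\lambda rf,\qquad r=\sqrt{m/s}=e^{-(a+\frac12)x-\frac2{\sqrt\beta}b(x)} .
\]
Because $rs=m/r=e^{-x/2}$, we have in Stratonovich form
\begin{align*}
dz&=i\lambda e^{-x/2}z\,dx+i\im z\circ d\log r,\\
d\omega&=\lambda e^{-x/2}dx+\sin\omega\cos\omega\circ d\log r .
\end{align*}
Now $\log r(\beta t/2)=-ct-\sqrt2B(t)$, so $\theta(t)=\pi+2\omega(\beta t/2)$ satisfies
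\[
d\theta=4\lambda h\,dt+c\sin\theta\,dt+\sqrt2\sin\theta\circ dB .
\]
The It\^o correction is $\sin\theta\cos\theta\,dt$, and thus $\theta=\theta_{4\lambda,\pi}$. Formula \eqref{eq:sturm} becomes $M^{\beta t/2}(\lambda)=\lfloor\theta(t)/2\pi\rfloor$, and we let $t\to\infty$.
\end{proof}

The effect of fast rotation is captured by the next lemma, a pared down form of the oscillatory estimates in \cite{Hol}.

\begin{lemma}\label{lem:osc}
Let $d\Theta=\kappa h\,dt+U\,dt+V\,dB$, where $\kappa>0$ and $U,V$ are real progressively measurable processes bounded by a constant $K$. There is a constant $C=C(\beta,K)$ such that for all $T\ge0$
\[
\Big\|\int_0^Te^{i\Theta}\,dt\Big\|_{L^2}\le\frac{C}{\kappa h(T)} .
\]
\end{lemma}

\begin{proof}
By It\^o's formula,
\[
i\kappa e^{i\Theta}dt=d\Big(\frac{e^{i\Theta}}h\Big)-\frac{e^{i\Theta}}h\Big[\Big(\frac\beta4+iU-\frac{V^2}2\Big)dt+iV\,dB\Big].
\]
Integrate over $[0,T]$. Each term on the right has $L^2$ norm at most a constant times $1/h(T)$, since $\int_0^Th^{-1}dt\le\frac4\beta h(T)^{-1}$ and $\int_0^Th^{-2}dt\le\frac2\beta h(T)^{-2}$.
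\end{proof}

\section{The transition to the bulk}

The theorem rests on two lemmas, which we prove after deducing it. Convergence of processes refers to the topology of uniform convergence on bounded intervals.

\begin{lemma}[Averaging]\label{lem:avg}
Fix $x_1,\dots,x_n\in\rr$. Let $\mu\to\infty$, and let $y$ depend on $\mu$ in an arbitrary way. Then $\theta_{\mu,y}-y-\mu H$ converges in law to a standard Brownian motion, and
\[
\big(\theta_{\mu+x_j,y}-\theta_{\mu,y}\big)_{j\le n}\Rightarrow(\alpha_{x_j})_{j\le n}.
\]
\end{lemma}

\begin{lemma}[Stability]\label{lem:stable}
For every $\delta>0$,
\[
\limsup_{\mu\to\infty}\ \sup_{y\in\rr}\ P\big(W(\mu-\delta,y-\delta)\ne W(\mu+\delta,y+\delta)\big)\le6\delta .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\mu=4\lambda$. Proposition \ref{prop:count} gives $W(\mu,\pi)\le M_{a,\beta}(\mu/4)\le W(\mu+\delta,\pi)$ for every $\delta>0$. By Lemma \ref{lem:stable}, then, $M_{a,\beta}(\mu/4)=W(\mu,\pi)$ with probability tending to one. It is therefore enough to find the limit of
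\[
D_\mu(x)=W(\mu+x,\pi)-W(\mu,\pi),
\]
which we compare with $\psi_{\mu,x}=\theta_{\mu+x,\pi}-\theta_{\mu,\pi}$ at a fixed time.

Fix $x\in\rr$ and $\delta\in(0,\pi)$, and take $T$ so large that $|x|e^{-\beta T/4}\le\delta$. Condition on $\mathcal F_T$, and write $\nu=\mu e^{-\beta T/4}$ and $y=\theta_{\mu,\pi}(T)$. Suppose that $|\psi_{\mu,x}(T)-2\pi k|<\delta$ for some integer $k$. By \eqref{eq:restart} and periodicity,
\begin{align*}
W(\mu,\pi)&=W'(\nu,y),\\
W(\mu+x,\pi)-k&=W'\big(\nu+xe^{-\beta T/4},\ y+\psi_{\mu,x}(T)-2\pi k\big).
\end{align*}
Both numbers lie between $W'(\nu-\delta,y-\delta)$ and $W'(\nu+\delta,y+\delta)$. When these two bounds coincide, $D_\mu(x)=k$. Since $\nu\to\infty$ with $\mu$, the two lemmas give
\[
\limsup_{\mu\to\infty}P\big(|2\pi D_\mu(x)-\psi_{\mu,x}(T)|\ge\delta\big)\le6\delta+P\big(\operatorname{dist}(\alpha_x(T),2\pi\zz)\ge\delta\big).
\]
The last probability vanishes as $T\to\infty$, because $\alpha_x(T)\to2\pi N_\beta(x)\in2\pi\zz$. As $\delta$ can be taken arbitrarily small, we get for every $\eps>0$
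\begin{equation}\label{eq:exchange}
\lim_{T\to\infty}\limsup_{\mu\to\infty}P\big(|2\pi D_\mu(x)-\psi_{\mu,x}(T)|\ge\eps\big)=0 .
\end{equation}
For any $x_1,\dots,x_n$, the vector $(\psi_{\mu,x_j}(T))_j$ converges in law to $(\alpha_{x_j}(T))_j$ as $\mu\to\infty$, and the latter converges to $(2\pi N_\beta(x_j))_j$ as $T\to\infty$. By \eqref{eq:exchange} we may exchange the limits \cite[Theorem 3.2]{Bil}, so $(D_\mu(x_j))_j\Rightarrow(N_\beta(x_j))_j$. Vague convergence in law follows on approximating a continuous compactly supported test function uniformly by step functions.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:avg}]
Set $x_0=0$. For $0\le j\le n$ write $\theta_j=\theta_{\mu+x_j,y}$ and $\xi_j=\theta_j-y-\mu H$. Then
\[
\xi_j(T)=x_jH(T)+Q_j(T)+\int_0^Tq(\theta_j)\,dt,\qquad Q_j(T)=\sqrt2\int_0^T\sin\theta_j\,dB,
\]
and
\[
[Q_j,Q_l]_T=\int_0^T\cos(\xi_j-\xi_l)\,dt-\int_0^T\cos(\theta_j+\theta_l)\,dt .
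\]
Note that $q(\theta)=c\sin\theta+\frac12\sin2\theta$. Lemma \ref{lem:osc}, applied to $\theta_j$ and to $\theta_j+\theta_l$, shows that the integrals of $q(\theta_j)$ and $\cos(\theta_j+\theta_l)$ tend to $0$ in $L^2$ for each $T$.

The processes $\xi_j,Q_j$ start at $0$, and their drift and diffusion coefficients are bounded uniformly in $\mu$ and $y$. Hence they are tight, and bounded in $L^4$ at each time. In any subsequential limit, therefore, the $\xi_j-x_jH$ are continuous martingales with brackets $\int\cos(\xi_j-\xi_l)\,dt$. This is the martingale problem for
\[
d\xi_j=x_jh\,dt+\re\big[e^{-i\xi_j}d\tilde Z\big],\qquad\xi_j(0)=0,\quad0\le j\le n,
\]
with $\tilde Z$ a complex Brownian motion. The coefficients are Lipschitz, so the limit law is unique \cite[Section 5.4]{KaS}. By L\'evy's characterization $Z=\int e^{-i\xi_0}d\tilde Z$ is again a complex Brownian motion. Finally $\xi_0=\re Z$, and the differences $\xi_j-\xi_0$ solve \eqref{eq:alpha}.
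\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stable}]
Write $W_\pm=W(\mu\pm\delta,y\pm\delta)$. These are integers with $W_-\le W_+$, so
\[
P(W_-\ne W_+)\le\sup_{L\in\zz}E\big[W_+\wedge L-W_-\wedge L\big].
\]
The truncation only serves to make the expectations finite. It suffices to bound the upper limit of this expectation by $6\delta$ when $\mu\to\infty$ and $y,L$ depend arbitrarily on $\mu$.

Set $\nu=\mu e^{-\beta/4}$ and
\[
u(z)=E\big[W(\nu,\,y+\mu-\nu+z)\wedge L\big].
\]
This function depends on $\mu$, $y$ and $L$. All we use is that it is nondecreasing and that $u(z+2\pi)\le u(z)+1$, so that
\begin{equation}\label{eq:u}
|u(z)-u(z')|\le1+\frac{|z-z'|}{2\pi}.
\end{equation}

We run each of the two phases until its parameter has decayed to $\nu$. This happens at the times $t_\pm=1+\frac4\beta\log(1\pm\delta/\mu)$, which tend to $1$. Since $(\mu\pm\delta)H(t_\pm)=\mu\pm\delta-\nu$, Lemma \ref{lem:avg} gives
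\[
\theta_{\mu\pm\delta,\,y\pm\delta}(t_\pm)=y+\mu-\nu\pm2\delta+G_\pm,
\]
where each of $G_+$ and $G_-$ converges in law to a standard Gaussian $G$. By \eqref{eq:restart},
\begin{equation}\label{eq:same}
E[W_\pm\wedge L]=E\,u(G_\pm\pm2\delta),
\end{equation}
with the same function $u$ for both signs.

Only the individual laws of $G_\pm$ enter \eqref{eq:same}. They are bounded in $L^2$, so we may couple them with $G$ in such a way that $E|G_\pm-G|\to0$. Using monotonicity where $|G_\pm-G|\le\delta$, and \eqref{eq:u} elsewhere, we find
\begin{align*}
u(G_++2\delta)&\le u(G+3\delta)+(1+\delta^{-1})|G_+-G|,\\
u(G_--2\delta)&\ge u(G-3\delta)-(1+\delta^{-1})|G_--G|.
\end{align*}
Consequently
\[
E\big[W_+\wedge L-W_-\wedge L\big]\le E\,u(G+3\delta)-E\,u(G-3\delta)+o(1).
\]
The difference of the two Gaussian averages is at most $6\delta$. Indeed, differentiating the Gaussian density and using $EG=0$ and \eqref{eq:u},
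\[
\frac{d}{dz}E\,u(G+z)=E\big[G\,(u(G+z)-u(z))\big]\le\sqrt{\frac2\pi}+\frac1{2\pi}<1 .\qedhere
\]
\end{proof}

This completes the proof of the transition.

\section{The central limit theorem}

Here we follow \cite{Hol}; the bulk counterpart is in \cite{KVV}. In this section and the next we use the bound
\begin{equation}\label{eq:rest}
\Big|W(\mu,y)-\frac{\theta_{\mu,y}(T)}{2\pi}\Big|\le1+W'(\mu e^{-\beta T/4},0),
\end{equation}
obtained from \eqref{eq:restart} by rounding $\theta_{\mu,y}(T)$ up and down to multiples of $2\pi$. Also, since the spectrum is simple, Proposition \ref{prop:count} shows that $M_{a,\beta}(\lambda)$ differs from $W(4\lambda,0)$ by at most $2$.

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Let $\mu=4\lambda$, $\theta=\theta_{\mu,0}$ and $T=\frac4\beta\log\mu$. By \eqref{eq:rest} the variables $M_{a,\beta}(\lambda)-\theta(T)/2\pi$ are tight. With $Q=\sqrt2\int\sin\theta\,dB$ we have
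\[
\theta(T)=\mu-1+\int_0^Tq(\theta)\,dt+Q(T),\qquad[Q]_T=T-\int_0^T\cos2\theta\,dt .
\]
As $\mu h(T)=\beta/4$, both integrals are bounded in $L^2$ by Lemma \ref{lem:osc}. Thus $[Q]_T/T\to1$ in probability, and writing $Q$ as a time-changed Brownian motion gives $(\theta(T)-\mu)/\sqrt T\Rightarrow\mathcal N(0,1)$. It remains to note that $\mu/2\pi=2\lambda/\pi$ and $T/(2\pi)^2\sim(\log\lambda)/(\beta\pi^2)$.
\end{proof}

\section{Large deviations}

The proof in \cite{Hol} adapts the path level analysis of \cite{HV} to the hard edge. We instead transfer the final result of \cite{HV} by a change of measure. This is possible because $q(\theta)$ is a bounded multiple of the diffusion coefficient in \eqref{eq:theta}.

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
Let $\mu=4\lambda$ and $T=\lambda^{3/2}$. Define $\tilde\theta_{\mu,y}$ and $\tilde W$ by deleting the term $q(\theta)\,dt$ from \eqref{eq:theta}. Monotonicity, periodicity, restarting and \eqref{eq:rest} hold for them as well. Write $\theta=\theta_{\mu,0}$ and $\tilde\theta=\tilde\theta_{\mu,0}$.

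\medskip\noindent\textbf{Step 1: The modified diffusion.}
The process $\alpha(t)=2\tilde\theta(t/2)$ solves
\[
d\alpha=2\mu\,\tfrac\beta8e^{-\beta t/8}dt+2\sin(\alpha/2)\,d\hat B
\]
for a standard Brownian motion $\hat B$. It therefore has the law of the solution of \eqref{eq:alpha} with $x=2\mu$ and with $\beta/2$ in place of $\beta$. So $\tilde W(\mu,0)$ is within $1$ of a variable distributed as $\frac12N_{\beta/2}(8\lambda)$. By \cite[Theorem 1]{HV}, $\tilde W(\mu,0)/\lambda$ obeys the large deviation principle at scale $\lambda^2$ with good rate function $8^2\cdot\frac\beta2\Isine(\rho/4)$, which is the one claimed.

\medskip\noindent\textbf{Step 2: Truncation.}
We show that there are $C,p>0$ such that for all $\nu>0$ and integers $k\ge1$
\begin{equation}\label{eq:tail}
P(W(\nu,0)\ge k)\le(C\nu^p)^k,
\end{equation}
and that a bound of the same form holds for $\tilde W$. As in \cite[Proposition 9]{VV}, restarting at the hitting times of $2\pi,4\pi,\dots$ and using monotonicity reduces this to $k=1$. For $\tilde W$, optional stopping of the martingale $\tilde\theta_{\nu,0}-\nu H$ gives the bound $\nu/2\pi$, since $\tilde\theta_{\nu,0}\ge0$.

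For $W$, Proposition \ref{prop:count} bounds the probability by $P(\Lambda_0\le\nu^2/16)$. Put
\[
\eta=\tfrac14\min(1,a+1),\qquad R=\sup_{x\ge0}\big(\tfrac2{\sqrt\beta}|b(x)|-\eta x\big),
\]
so that $P(R>v)\le2e^{-\beta\eta v/2}$. For $0\le z\le x$ we have $s(z)m(x)\le e^{2R-2\eta x}$. Hence
\[
\Lambda_0^{-1}\le\operatorname{tr}\GG^{-1}=\int_0^\infty\!\!\int_0^xs(z)m(x)\,dz\,dx\le\frac{e^{2R}}{4\eta^2},
\]
which proves \eqref{eq:tail}.

Now take $\nu=\mu e^{-\beta T/4}$. By \eqref{eq:rest} and \eqref{eq:tail}, for each $\eps>0$ there is $c_\eps>0$ such that for large $\lambda$
\[
P\big(|W(\mu,0)-\theta(T)/2\pi|>\eps\lambda\big)\le e^{-c_\eps\lambda^{5/2}},
\]
and likewise for $\tilde W$ and $\tilde\theta$. Exponentially equivalent families obey the same large deviation principle \cite[Theorem 4.2.13]{DZ}. So it remains only to pass from $\tilde\theta(T)$ to $\theta(T)$.

\medskip\noindent\textbf{Step 3: Change of measure.}
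Let
\[
\mathcal E=\exp\Big(\int_0^T\zeta\,dB-\frac12\int_0^T\zeta^2dt\Big),\qquad\zeta=\frac{c+\cos\tilde\theta}{\sqrt2}.
\]
Girsanov's theorem gives $P(\theta(T)\in A)=E[\mathcal E;\,\tilde\theta(T)\in A]$ for Borel sets $A$. Since $\zeta$ is bounded, $E\mathcal E^v\le e^{C_vT}$ for every real $v$. By H\"older's inequality, for each $\gamma\in(0,1)$ there is a constant $C'_\gamma$ with
\[
P(\theta(T)\in A)\le e^{C'_\gamma T}P(\tilde\theta(T)\in A)^\gamma,\qquad
P(\tilde\theta(T)\in A)\le e^{C'_\gamma T}P(\theta(T)\in A)^\gamma
\]
for all $A$. Take logarithms, divide by $\lambda^2$, and let $\lambda\to\infty$ and then $\gamma\uparrow1$. Because $T=o(\lambda^2)$, both large deviation bounds pass from $\tilde\theta(T)/(2\pi\lambda)$ to $\theta(T)/(2\pi\lambda)$.
\end{proof}

\end{document}
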